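# Parity Functions Maximize Divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two strings of $n$ Rademacher variables with coordinatewise correlation $\rho$ are each compressed to one bit. We maximize, over all pairs of Boolean functions, the Kullback–Leibler divergence of the output law at $\rho=\rho_0$ from the output law at $\rho=\rho_1$. If $\rho_1$ lies between $0$ and $\rho_0$, we prove that two identical parity functions are optimal for every $n$, and we determine all maximizers. The case $\rho_1=0$ is the mutual information inequality of Pichler, Piantanida and Matz, and the limit $\rho_0\to\rho_1$ is the Fisher information inequality of Chen, Watanabe and Yu. For unrestricted correlations, we show that parity functions can be suboptimal by an arbitrarily large factor.

## 1. Introduction and Main Results

Let $(\mathbf X,\mathbf Y)$ consist of $n$ independent pairs $(X_i,Y_i)$ of uniform signs with $\mathbb E[X_iY_i]=\rho$. For $f,g\colon\{-1,1\}^n\to\{-1,1\}$, write $P^{f,g}_\rho$ for the law of $(f(\mathbf X),g(\mathbf Y))$. Logarithms are natural, $\mathrm D(\cdot\|\cdot)$ is the Kullback–Leibler divergence, and
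$$
d(r\|s):=\frac{1+r}{2}\log\frac{1+r}{1+s}+\frac{1-r}{2}\log\frac{1-r}{1-s}.
$$
A Boolean function has *level $k$* if its Fourier coefficients $\hat f_S$ (see [10]) vanish for $|S|\ne k$. The parity $x_1\cdots x_k$ is an example. For such a function, $\mathrm D(P^{f,f}_{\rho_0}\|P^{f,f}_{\rho_1})=d(\rho_0^k\|\rho_1^k)$. Starting from Amari's work on distributed inference [1], Chen, Watanabe and Yu [2] asked whether any other pair does better.

**Question 1.** Do all Boolean functions $f,g$ on $\{-1,1\}^n$ satisfy
$$
\mathrm D\big(P^{f,g}_{\rho_0}\,\big\|\,P^{f,g}_{\rho_1}\big)\le\max_{1\le k\le n}d(\rho_0^k\|\rho_1^k)\,?\tag{1}
$$

Our main result gives a positive answer whenever the reference correlation is the weaker one and the signs agree.

**Theorem 1.** *If $0\le\rho_1\le\rho_0\le1$ or $-1\le\rho_0\le\rho_1\le0$, then (1) holds for every $n$ and all Boolean functions $f,g$.*

To our knowledge, only the two extreme cases were known for arbitrary $f$ and $g$. At $\rho_1=0$, inequality (1) reads $\mathrm I(f(\mathbf X);g(\mathbf Y))\le \mathrm I(X_1;Y_1)$, which is the theorem of Pichler, Piantanida and Matz [11]. This case now also follows from the Courtade–Kumar conjecture [5], proved in [4, 8, 9], which likewise concerns an independent reference law. At the other extreme, dividing (1) by $(\rho_0-\rho_1)^2/2$ and letting $\rho_0\to\rho_1=\rho$ bounds the Fisher information of $P^{f,g}_\rho$ by $\max_{k\le n}k^2\rho^{2k-2}/(1-\rho^{2k})$. This is the Amari–Kobayashi conjecture, recently proved in [3].

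Between the extremes, (1) was established in [2] when both functions are unbiased, when one of them has level $k$, and, for nonnegative correlations, when $g=\pm f$. Theorem 1 needs no assumption on the functions, and its proof does not invoke any of these results.

The proof also identifies the maximizers.

**Proposition 1.** *In Theorem 1, assume $|\rho_1|<|\rho_0|<1$. Equality holds in (1) if and only if $g=\pm f$ and $f$ has level $k$, for some $k$ attaining the maximum.*

Without a restriction on the correlations, the answer to Question 1 is negative.

**Proposition 2.** *For every $\rho\in[-1,1)$ and $M>0$ there are $n,f,g$ such that the left side of (1) exceeds $M$ times the right side for all $(\rho_0,\rho_1)$ sufficiently close to $(\rho,1)$ with $\rho_1<1$.*

Taking $\rho=\frac12$ shows that Theorem 1 fails if the condition $|\rho_1|\le|\rho_0|$ is dropped. Taking $\rho=-1$ and $\rho_0=-\rho_1$ shows the same for the condition on the signs.

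## 2. Proof of Theorem 1

Replacing $\mathbf Y$ by $-\mathbf Y$ reverses both correlations, so by continuity we may take $0\le\rho_1<\rho_0<1$. Denote the two sides of (1) by $D$ and $N$. As $N>0$, we may assume that $f$ and $g$ are not constant.

We begin with the Fourier description used in [11]. Put $\bar t:=1-t$, $a:=\mathrm P\{f(\mathbf X)=1\}$, $b:=\mathrm P\{g(\mathbf Y)=1\}$ and $\sigma:=\sqrt{a\bar ab\bar b}$. The correlation coefficient of the two outputs is
$$
u(\rho)=\sum_{k=1}^nc_k\rho^k,\qquad c_k:=\frac1{4\sigma}\sum_{|S|=k}\hat f_S\hat g_S,\qquad\sum_k|c_k|\le1,\tag{2}
$$
where the bound is the Cauchy–Schwarz inequality. Define $x:=\min\{a\bar b,\bar ab\}/\sigma$ and $y:=\min\{ab,\bar a\bar b\}/\sigma$, both in $(0,1]$. The four masses of $P^{f,g}_\rho$ are
$$
\sigma(x-u),\quad\sigma(x^{-1}-u),\quad\sigma(y+u),\quad\sigma(y^{-1}+u),\tag{3}
$$
and $\sigma^{-1}=x+x^{-1}+y+y^{-1}$. Thus $-y\le u\le x$ on $[0,1]$, strictly on $[0,1)$. Write $t^\pm:=\max\{\pm t,0\}$. From (2) and $u(1)\le x$ we get the key estimate of [11],
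$$
\sum_kc_k^+\le c:=\frac{1+x}{2}.\tag{4}
$$

Let $u_i:=u(\rho_i)$. If $u_0=u_1$, then $D=0$. Otherwise we choose the sign of $g$ so that $\Delta:=u_0-u_1>0$. Taylor's formula and (3) give
$$
D=\int_{u_1}^{u_0}(u_0-v)j(v)\,dv,\tag{5}
$$
where
$$
j(v):=\sigma\Big(\frac1{x-v}+\frac1{x^{-1}-v}+\frac1{y+v}+\frac1{y^{-1}+v}\Big)=\frac{1-v^2}{(x-v)(x^{-1}-v)(y+v)(y^{-1}+v)}.
$$
For $0<v<x$ we have
$$
j(v)\le j_x(v):=\frac{1-v}{(1+v)(x-v)(x^{-1}-v)}=\frac{x}{(1+x)^2}\Big(\frac1{x-v}+\frac1{x^{-1}-v}+\frac2{1+v}\Big),\tag{6}
$$
with equality only if $y=1$. Similarly,
$$
d(r+\delta\|r)=\int_0^\delta\frac{\delta-t}{1-(r+t)^2}\,dt,\tag{7}
$$
which increases in $r\ge0$ and in $\delta\ge0$. Together with joint convexity of $d$, this shows that for weights $w_0,\dots,w_n\ge0$ of sum at most one,
$$
d(r+\delta\|r)\le\sum_kw_kd(\rho_0^k\|\rho_1^k)\le N\quad\text{if }\ 0\le r\le\sum_kw_k\rho_1^k,\ \ 0\le\delta\le\sum_kw_k(\rho_0^k-\rho_1^k).\tag{8}
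$$

We distinguish cases by the sign of $u_1$ and by the distance $p:=x-\frac{u_0+u_1}2$ to the pole of $j$. The threshold for $p$ is
$$
p^\circ(x):=(1-x)q(1+q),\qquad q:=\frac{3x}{10-7x}\le x.
$$
Since $x=\frac{10q}{3+7q}$, we have $p^\circ=\frac{3q(1-q^2)}{3+7q}=0.3x(1-q^2)$, and
$$
p^\circ(x)\le\min\{0.3x,\ 0.176,\ 0.104(1+x)\}.\tag{9}
$$
The last two bounds amount to $1.768q-3q^3\le0.528$ and $1.232q-3q^3\le0.312$. Both follow from $Aq-3q^3\le\frac29A^{3/2}$.

**Lemma 1.** *Let $0\le v_1<v_0<x\le1$ and $c=\frac{1+x}2$. If $x-\frac{v_0+v_1}2\ge p^\circ(x)$, and in particular if $v_1=0$, then*
$$
\int_{v_1}^{v_0}(v_0-v)j_x(v)\,dv\le d\Big(\frac{v_0}c\Big\|\frac{v_1}c\Big).
$$
*The inequality is strict for $x<1$.*

**Lemma 2.** *If $u_1\ge0$ and $p<p^\circ(x)$, then $D<N$.*

**Lemma 3.** *If $u_1<0$, then $D<N$.*

These lemmas imply Theorem 1. Indeed, in the remaining case $u_1\ge0$, $p\ge p^\circ(x)$, we combine (5), (6), Lemma 1 and (8) with $w_k=c_k^+/c$ to obtain
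$$
D\le d\Big(\frac{u_0}c\Big\|\frac{u_1}c\Big)\le\sum_k\frac{c_k^+}c\,d(\rho_0^k\|\rho_1^k)\le N.\tag{10}
$$

The proofs require three auxiliary estimates. Define a continuously differentiable function by $\omega(\rho):=1/e$ on $[0,1/e]$ and $\omega(\rho):=\rho\log(1/\rho)$ on $[1/e,1]$. Note that $\omega(\rho)\ge\rho\log(1/\rho)$ throughout. Set
$$
\ell:=\int_{\rho_1}^{\rho_0}\frac{d\rho}{\omega(\rho)},\qquad\theta:=\tanh\frac\ell2,\qquad\tau:=\frac{\rho_0-\rho_1}{2-\rho_0-\rho_1}<1.
$$
We call $n$ *large* if $(\rho_0\rho_1)^n\le\frac14$ and *small* otherwise.

**Lemma 4.**

1. *If $n$ is small, write $r_0:=\rho_0^n=e^{-s+h}$, $r_1:=\rho_1^n=e^{-s-h}$ and $\mu:=\frac{r_0+r_1}2$. Then $N\ge\frac{4(r_0-r_1)^2}{9(1-\mu^2)}$ and $N\ge\frac9{14}\sinh^2h$.*
2. *If $n$ is large, then $N\ge0.307\tau^2$ and $N\ge0.27\theta^2$. If also $\rho_0\rho_1\ge\frac18$, then $N\ge0.291\theta^2$.*

*Proof.* Jensen's inequality in (7) gives $d(r+\delta\|r)\ge\frac{\delta^2}{2(1-(r+\delta/3)^2)}$. Also $(r+\delta/3)^2\ge\frac89r(r+\delta)$. Hence, for any $0<h<s$,
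$$
d(e^{-s+h}\|e^{-s-h})\ge\frac{2\sinh^2h}{e^{2s}-8/9}\ge\phi(s)\frac{h^2}{s^2},\qquad\phi(s):=\frac{2s^2}{e^{2s}-8/9}.\tag{11}
$$
For small $n$ we have $e^{2s}<4$, which gives the second bound of part 1. For the first, take $\delta=r_0-r_1$ and apply Cauchy–Schwarz in (7):
$$
\tfrac49\delta^3=\Big(\int_0^\delta\sqrt{\delta-t}\,dt\Big)^2\le d(r_0\|r_1)\int_{r_1}^{r_0}(1-v^2)\,dv\le N\delta(1-\mu^2).
$$

Now let $n$ be large. Choose $m\in(0,1]$ so that the numbers $\tilde r_i:=(1-m+m\rho_i)^n$ have product $\frac14$. By (8) with binomial weights, $N\ge d(\tilde r_0\|\tilde r_1)$. Convexity of $-\log(1-t)$ gives $\log\tilde r_0/\log\tilde r_1\le\bar\rho_0/\bar\rho_1$. So (11) applies with $s=\log2$ and $h/s\ge\tau$, and $\phi(\log2)>0.307$.

Suppose $\rho_0\rho_1\ge\frac18$, and put $t_i:=\log(1/\rho_i)$. The least $k$ with $s:=k(t_0+t_1)/2\ge0.575$ satisfies $k\le n$ and $s\le1.15$. The power series of $e^{2s}$ shows that $1/\phi$ is convex, so $\phi(s)\ge\min\{\phi(0.575),\phi(1.15)\}>0.291$. Moreover, $\ell\le\log(t_1/t_0)$ gives $\frac{t_1-t_0}{t_1+t_0}\ge\theta$. Applying (11) to $d(\rho_0^k\|\rho_1^k)$ yields $N\ge0.291\theta^2$.

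Finally, suppose $\rho_0\rho_1<\frac18<e^{-2}$. As $N\ge(\rho_0-\rho_1)^2/2$ and $2e^{-2}>0.27$, it suffices to prove $\rho_0-\rho_1\ge2\theta/e$. If $\rho_0\le1/e$, this follows from $\ell=e(\rho_0-\rho_1)$. Otherwise write $\rho_0=e^{-1+h}$ and let $\rho':=e^{-1-h}>\rho_1$. Split $\ell=\ell'+\ell''$ into the contributions of $[\rho',\rho_0]$ and $[\rho_1,\rho']$. Then $\ell'\le\log\frac{1+h}{1-h}$, so
$$
\rho_0-\rho_1=\frac2e\Big(\sinh h+\frac{\ell''}2\Big)\ge\frac2e\Big(\tanh\frac{\ell'}2+\tanh\frac{\ell''}2\Big)\ge\frac{2\theta}e.\qquad\square
$$

The next lemma says that $u$ slows down as it approaches $x$. It adapts the classical inequality of Glaeser [6] for nonnegative functions with bounded second derivative.

**Lemma 5.** *On $[0,1)$ we have $\omega u'\le\sqrt{0.206\,(x-u)(3-x-u)}$.*

*Proof.* Let a dot denote $\omega\frac d{d\rho}$. We claim that each $F=\rho^k$, $k\ge1$, satisfies $|\ddot F-0.206F|\le0.309$.

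On $[0,1/e]$ this follows from $0\le\ddot F\le k(k-1)e^{-k}\le6e^{-3}<0.3$. On $[1/e,1)$ write $F=e^{-t}$, so that $\dot t=-t$ and $\ddot F-0.206F=(t^2-t-0.206)e^{-t}$. The extrema of this function on $[0,\infty)$ lie at $t=(3\mp\sqrt{5.824})/2$. Their values are $-0.3082\ldots$ and $0.2946\ldots$, which proves the claim.

By (2), it follows that $\ddot u+0.206(\frac32-u)\ge0$. Thus $H:=\dot u^2-0.206(\frac32-u)^2$ is nondecreasing wherever $\dot u>0$. Starting from such a point, increase $\rho$ until $\dot u$ first vanishes, which happens at $\rho=1$ at the latest. There $H\le-0.206(\frac32-x)^2$, because $u\le x$. The same bound therefore holds at the starting point, and this is the assertion. $\square$

When $u_1<0$, we need to control $\Delta$ in terms of the mass $\sigma(y+u_1)$, which may be very small. We do so by shifting the correlation with common randomness, a device used by Hadar, Liu, Polyanskiy and Shayevitz [7].

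**Lemma 6.** *Let $u_1<0$ and $\Lambda:=\sqrt{(y+u_1)(y^{-1}+u_1)}$. Then*
$$
\lambda:=\Delta/\Lambda\le\min\Big\{\tau,\ \tfrac23\tau+\tfrac12\tau^2,\ (\rho_0/\rho_1)^{n/2}-1\Big\}.
$$

*Proof.* Since $u_1\neq0$, we have $\rho_1>0$. Passing from $\rho_1$ to $\rho_0$ multiplies the probability of each input pair by at most $\big(\frac{1+\rho_0}{1+\rho_1}\big)^n\le(\rho_0/\rho_1)^{n/2}$. Applied to the mass $\sigma(y+u)$, this gives the third bound, because $y+u_1\le\Lambda$.

For the other two, we first show that for every $s\in[0,1)$,
$$
u(s+\bar sz)=u(s)+z\sum_{k\ge0}b_kz^k\quad\text{with}\quad\sum_k|b_k|\le\sqrt{(y+u(s))(y^{-1}+u(s))}.\tag{12}
$$
Independently for each $i$, set $X_i=Y_i$ equal to a uniform sign with probability $s$, and otherwise give the pair correlation $z$. The overall correlation is $s+\bar sz$. Let $R$ record the coordinates of the first kind and their values. Let $a_R,b_R$ be the conditional probabilities of $f(\mathbf X)=1$ and of $g(\mathbf Y)=1$.

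By (2) for the restricted functions, the conditional probability that both outputs equal $1$ is a polynomial in $z$ with constant term $a_Rb_R$. Its other coefficients have absolute sum at most $(a_R\bar a_Rb_R\bar b_R)^{1/2}$. Averaging and using Cauchy–Schwarz, we get $\sigma\sum|b_k|\le(\mathbb E[a_Rb_R]\,\mathbb E[\bar a_R\bar b_R])^{1/2}$. The two expectations are the last two masses in (3) at $\rho=s$. This proves (12).

The polynomial $u-u_1$ is positive at $0$ and at $\rho_0$, and it vanishes at $\rho_1$. Counting multiplicity, it therefore has two zeros $s\le s'$ in $(0,\rho_0)$ with $s'\ge\rho_1$. Apply (12) at this $s$, so that $\sum|b_k|\le\Lambda$. Put
$$
z_0:=\frac{\rho_0-s}{1-s},\qquad z_1:=\frac{s'-s}{1-s},\qquad\eta:=\frac{\rho_0-\rho_1}{1-\rho_1},\qquad\gamma:=1-\eta.
$$
Then $\sum b_kz_1^k=0$ and $0\le z_1<z_0\le z_1+\eta\bar z_1$. We claim that
$$
z_0(z_0^k-z_1^k)\le L(1+z_1^k),\qquad L:=\eta^2+\tfrac13\eta\gamma^3.\tag{13}
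$$

To see this, we may take $k\ge1$ and $z_0=z_1+\eta\bar z_1$. Put $t:=z_1^k$. The left side is a polynomial in $\eta$ without constant term, whose coefficients are nonnegative and sum to $1-t$. Its linear coefficient is $kt\bar z_1\le t\log(1/t)$. Hence it is at most
$$
\eta\gamma\,t\log(1/t)+\eta^2(1-t).
$$
The tangent to $t\log(1/t)$ at $\gamma^2/3$ gives
$$
t\log\frac1t\le\frac{\gamma^2}3+t\Big(\log3-1+2\log\frac1\gamma\Big)\le\frac{\gamma^2}3+t\Big(\frac{2\eta}\gamma+\frac{\gamma^2}3\Big).
$$
Here we used $2\log(1/\gamma)\le2\eta/\gamma-\eta^2$ and $\log3-1<\frac14\le\eta^2+\gamma^2/3$. Substitution yields (13).

Since $\sum b_k^+z_1^k=\sum b_k^-z_1^k\le\sum b_k^-$, we conclude that
$$
\Delta=z_0\sum_kb_k(z_0^k-z_1^k)\le L\sum_kb_k^+(1+z_1^k)\le L\Lambda.
$$
Finally, $\tau=\frac{1-\gamma}{1+\gamma}$, and so
$$
L/\tau=1-\gamma^2+\tfrac13\gamma^3(1+\gamma)=\tfrac23+\tfrac\tau3(1+2\gamma-\gamma^2-3\gamma^3-\gamma^4).
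$$
The middle expression is at most $1$. The last is at most $\frac23+\frac\tau2$, because $2\gamma-\gamma^2-3\gamma^3$ has maximum $0.451\ldots$ on $[0,1]$, attained at $\gamma=(\sqrt{19}-1)/9$. $\square$

*Proof of Lemma 1.* By (9), the hypothesis holds when $v_1=0$. By (7), the right side of the inequality equals $\int_{v_1}^{v_0}\frac{v_0-v}{c^2-v^2}\,dv$, so there is equality for $x=1$.

Let $x<1$ and $\kappa:=\frac{x(3+x)}{4\bar x}$. Using $(x-v)(x^{-1}-v)=(1-v)^2-v\bar x^2/x$, we find
$$
j_x(v)-\frac1{c^2-v^2}=\frac{\bar x^2}{x}\cdot\frac{v(1+v)-\kappa(1-v)}{(1+v)(x-v)(x^{-1}-v)(c^2-v^2)}.
$$
The quadratic in the numerator factors as $(v-v_*)(v+v_\dagger)$, with $v_*>0$ and $v_\dagger=1+\kappa+v_*>1$. It is positive at $v=x$. At $v=x-\bar xq$ it equals
$$
-\frac{x\bar x\,(20-50x+36x^2)}{4(10-7x)^2}<0.
$$
Thus $A:=c-v_*$ satisfies $0<A\le\bar x(\frac12+q)$. It follows that $c+A\le2-x\le x^{-1}$. Writing $c-v_i=(x-v_i)+\bar x/2$, we also get
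$$
(c-v_0)(c-v_1)\ge\bar xp^\circ(x)+\tfrac14\bar x^2\ge A^2.\tag{14}
$$

The difference of the two sides in the lemma is $\frac{\bar x^2}x\int_{v_1}^{v_0}WG'\,dv$, where
$$
G(v):=\log\frac{(c+A-v)^2}{c-v},\qquad W(v):=\frac{v_0-v}{x-v}\cdot\frac{v+v_\dagger}{1+v}\cdot\frac{c+A-v}{x^{-1}-v}\cdot\frac1{c+v}.
$$
On $(v_1,v_0)$, all factors of $W$ are positive and nonincreasing, and $W'<0$. On the same interval, (14) gives
$$
e^{G(v)}-e^{G(v_1)}=(v-v_1)\Big(\frac{A^2}{(c-v)(c-v_1)}-1\Big)<0.
$$
As $W(v_0)=0$, integration by parts yields $\int WG'=-\int W'\,(G-G(v_1))<0$. $\square$

*Proof of Lemma 2.* Here $x<1$, since $p^\circ(1)=0$. For $t>u_0$, the function $\frac{u_0-v}{t-v}$ is concave in $v$, so its integral over $[u_1,u_0]$ is at most $\frac{\Delta^2}{2t-u_0-u_1}$. We use this for the first two terms in (6), and $1+v\ge1+x-2p$ for the third. From $p<p^\circ(x)$ and $q\le x$ we have $p\le qx(x^{-1}-x)$, whence
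$$
\frac p{x^{-1}-x+p}\le\frac{qx}{1+qx}=\frac{3x^2}{10-7x+3x^2}\le\frac{x^2}2.
$$
Together with (9), this gives
$$
D\le\Gamma\,\frac{\Delta^2}{2p},\qquad\Gamma:=\frac x{(1+x)^2}\Big(\frac{1+x}{1+x-2p}+\frac{x^2}2\Big)\le\frac x{(1+x)^2}\Big(1.263+\frac{x^2}2\Big)<\frac49.\tag{15}
$$

*Small $n$.* We use the notation of part 1 of Lemma 4. With $\alpha=k/n$, the difference $\rho_0^k-\rho_1^k=2e^{-\alpha s}\sinh(\alpha h)$ increases in $\alpha\in(0,1]$, because $s<1$. Hence $m:=\Delta/(r_0-r_1)\le1$ by (2).

Let $r\in[r_0,1]$ and $0<\alpha<1$. From $v^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{v\,t^{\alpha-1}}{v+t}\,dt$, the second divided difference of $v^\alpha$ at $r_1,r_0,r$ has absolute value
$$
\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{t^\alpha\,dt}{(r_1+t)(r_0+t)(r+t)}.
$$
This increases if all three nodes are replaced by $\sqrt{r_0r_1}$. It is therefore at most $\frac12\alpha\bar\alpha(r_0r_1)^{\alpha/2-1}\le\frac1{8r_0r_1}<\frac12$. For $\alpha=1$ the divided difference is zero.

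By (2), Newton's interpolation formula for $v\mapsto u(v^{1/n})$ now gives
$$
x\ge u(r^{1/n})\ge\frac{u_0+u_1}2+m(r-\mu)-\tfrac12(r-r_0)(r-r_1).
$$
Thus $p\ge m(r-\mu)-\frac12(r-\mu)^2$. This also holds for $r\in[\mu,r_0]$, since $p\ge\Delta/2=m(r_0-\mu)$. Choosing $r=\mu+m(1-\mu)$ yields $2p\ge m^2(1-\mu^2)$. By (15) and Lemma 4,
$$
D<\frac{4(r_0-r_1)^2}{9(1-\mu^2)}\le N.
$$

*Large $n$.* Put $\zeta:=\sqrt{x-u_1}-\sqrt{x-u_0}$ and $C:=0.655-0.412x$. Then $C\ge0.206(3-2x+p)$ by (9). Lemma 5, followed by Chebyshev's integral inequality and Jensen's inequality, gives
$$
\ell\ge\int_{u_1}^{u_0}\frac{dv}{\sqrt{x-v}\,\sqrt{0.206(3-x-v)}}\ge\frac{2\zeta}{\sqrt C}.
$$
We have $\tanh t\ge t/(1+t^2/3)$ for $t\geq0$, as well as $\Delta^2=\zeta^2(4p-\zeta^2)$ and $4p\le0.704$. Hence (15) implies
$$
D\le2\Gamma K\theta^2,\qquad K:=C\Big(1+\frac{\zeta^2}{3C}\Big)^2\Big(1-\frac{\zeta^2}{0.704}\Big).
$$
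To bound $\Gamma K$ we use
$$
\frac{x(A-Bx)}{(1+x)^2}\le\frac{A^2}{4(A+B)}\qquad(A,B>0),\tag{16}
$$
which follows by completing the square in $x/(1+x)$.

If $x\le0.4$, then $\frac2{3C}\le\frac1{0.704}$, so $K\le C$ by the inequality $1+t\le e^t$. Also, $p\le0.3x$ gives $\Gamma\le1.3x/(1+x)^2$. By (16) and Lemma 4,
$$
D\le2\cdot1.3\cdot0.101\,\theta^2<0.27\theta^2\le N.
$$

If $x>0.4$, then $u_i\le c\rho_i$ and $u_0u_1\ge x(x-2p)\ge0.4x^2$ imply $\rho_0\rho_1\ge0.4(4/7)^2>\frac18$. The inequality of arithmetic and geometric means gives
$$
K\le\frac{(3C+0.704)^3}{42.768\,C}\le0.629-0.345x.
$$
The second step holds because the middle expression is convex in $x$, is below $0.491$ at $x=0.4$, and is below $0.284$ at $x=1$. Since $\frac x2(0.629-0.345x)\le0.1434$, we have
$$
(1.263+x^2/2)(0.629-0.345x)\le0.795-0.292x.
$$
Now (15), (16) and Lemma 4 yield $D\le0.2908\,\theta^2<0.291\theta^2\le N$. $\square$

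*Proof of Lemma 3.* Put
$$
w:=-u_1,\quad V:=1-w,\quad E:=y+y^{-1}-2,\quad P:=x+w,\quad Q:=x^{-1}+w.
$$
Then $\Lambda^2=V^2-Ew$ and $\sigma^{-1}=P+Q+2V+E$. By (5), $D=\sigma(I_1+I_2)$, where
$$
I_1:=\int_0^\Delta(\Delta-t)\Big(\frac1{P-t}+\frac1{Q-t}+\frac2{V+t}\Big)dt,\qquad
I_2:=\int_0^\Delta\frac{(\Delta-t)\,E\,(1+w-t)\,dt}{(V+t)\big(\Lambda^2+(2V+E)t+t^2\big)}.
$$
It suffices to prove
$$
I_1\le(P+Q+2V-4w)N\qquad\text{and}\qquad I_2<(E+4w)N.\tag{17}
$$

*The bound on $I_1$.* Let $\xi:=\min\{1,P/V\}$ and $\delta:=\max_{k\le n}(\rho_0^k-\rho_1^k)$. Since $\sum c_k^-\ge w$, we have $\sum c_k^+\le V$. With (4), this gives
$$
\Delta\le\delta\min\{V,c\}=\delta V(1+\xi)/2.
$$
Also $\Delta<\min\{P,V\}=V\xi$. Next, we have $V\xi\le P$, $V/\xi\le Q$ and
$$
V\xi+V/\xi\le P+Q-4w.
$$
For $P\ge V$, these follow from $x+x^{-1}\ge2$ and $V\le Q$. For $P<V$, they follow from $Q-V^2/P=w(x+x^{-1}+2)/P\ge4w$.

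Replace $P,Q$ by $V\xi,V/\xi$ in $I_1$, and apply Lemma 1 with $\xi$ in place of $x$, $v_1=0$ and $v_0=\Delta/V$. This yields
$$
I_1\le V(\xi+\xi^{-1}+2)\int_0^{v_0}(v_0-v)j_\xi(v)\,dv\le(P+Q+2V-4w)\,d(\delta\|0).
$$
As $d(\delta\|0)\le N$ by (8), the first part of (17) follows.

*The bound on $I_2$.* Put $\alpha:=2w/V$, $\beta:=E/V$ and $\nu:=\Lambda/V\in(0,1]$, so that $\alpha\beta=2(1-\nu^2)\le2$. Substituting $t=\Lambda z$ gives
$$
J:=\frac{I_2}{E+4w}=\int_0^\lambda(\lambda-z)\psi(z)\,dz,\qquad\psi(z):=\frac\beta{\beta+2\alpha}\cdot\frac{1+\alpha-\nu z}{(1+\nu z)\big(1+(2+\beta)z/\nu+z^2\big)}.
$$
Here $z\le\lambda<1$ by Lemma 6.

If $\beta\le2$, then $\beta(1+\alpha)\le\beta+2\alpha$. Moreover,
$$
(1+\nu z)(1+2z/\nu+z^2)-(1+z)^3=(1-\nu)z(2/\nu-1-z^2)\ge0.
$$
So $\psi(z)\le(1+z)^{-3}$.

If $\beta>2$, then $\alpha\le2/\beta<1$. Therefore $\frac{\beta(1+\alpha)}{\beta+2\alpha}\le\frac{1+\alpha}{1+\alpha^2}<1.21$ and $1+\alpha-\nu z\le\frac{1+\alpha}{1+\nu z/2}$. Expanding and using $4/\nu+\frac32\nu\ge\frac{11}2$, we find
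$$
\Big(1+\frac{\nu z}2\Big)(1+\nu z)\Big(1+\frac{4z}\nu+z^2\Big)-\Big(1+\frac{3z}2\Big)^3\ge\Big(\frac4\nu+5\nu-\frac{63}8\Big)z^3\ge0.
$$
So $\psi(z)\le1.21(1+3z/2)^{-3}$. Integrating in both cases gives
$$
J\le\max\Big\{\frac{\lambda^2}{2+2\lambda},\ \frac{1.21\lambda^2}{2+3\lambda}\Big\},\tag{18}
$$
and both expressions increase in $\lambda$.

If $n$ is small, then $\lambda\le e^h-1$ by Lemma 6, with $h$ as in Lemma 4. Hence
$$
J\le\frac{0.605\lambda^2}{1+\lambda}\le2.42\sinh^2\frac h2\le0.605\sinh^2h<N.
$$

If $n$ is large, then $\lambda\le\frac23\tau+\frac12\tau^2$ shows that the second expression in (18) is below $0.307\tau^2$. Indeed,
$$
0.614\big(1+\tau+\tfrac34\tau^2\big)-1.21\big(\tfrac23+\tfrac\tau2\big)^2\ge0.076-0.193\tau+0.158\tau^2>0,
$$
as the last quadratic has negative discriminant. The first expression in (18) can exceed the second only if $\lambda>\frac23$, and then it is at most $0.3\lambda^2\le0.3\tau^2$. Thus $J<N$ by Lemma 4, which completes the proof of (17). $\square$

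## 3. Proof of Proposition 1

Sufficiency was noted before Question 1. For necessity we may assume $0\le\rho_1<\rho_0<1$, since a function of level $k$ is even or odd. We keep the notation and the sign convention of Section 2.

Suppose $D=N$. Lemmas 2 and 3 leave only the case treated in (10), where every step must be an equality. Lemma 1 forces $x=1$ and (6) forces $y=1$, so both functions are unbiased and $c=1$. The last step of (10) then requires $\sum c_k^+=1$, with $c_k>0$ only for maximizing $k$. By (2), $u(1)=1$, that is, $g=f$.

It remains to show that only one level occurs. Equality in the joint convexity used in (8) means equality in the log-sum inequality. Hence the ratios $L_\pm:=(1\pm\rho_0^k)/(1\pm\rho_1^k)$ are the same for all $k$ with $c_k>0$. We have $L_+>1>L_-$ and $L_+(1+\rho_1^k)+L_-(1-\rho_1^k)=2$. These ratios therefore determine $\rho_1^k$, then $\rho_0^k$, and thus $k$. $\square$

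## 4. Proof of Proposition 2

Let $f(\mathbf x)=1$ exactly when $\sum x_i\ge\sqrt n$, and let $g(\mathbf y)=1$ exactly when $\sum y_i\le-\sqrt n$. Write $\pi_n(\rho):=P_\rho^{f,g}(1,1)$. For fixed $\rho<1$, the central limit theorem shows that $\pi_n(\rho)$ has a positive limit. Fix $n$ with $\sqrt n\,\pi_n(\rho)>M$.

Both outputs can equal $1$ only if $\mathbf X$ and $\mathbf Y$ differ in at least $\sqrt n$ places. With $T:=\log\frac2{1-\rho_1}$, a union bound gives $\pi_n(\rho_1)\le2^ne^{-\sqrt n\,T}$. The entropy of $P_{\rho_0}^{f,g}$ is at most $\log4$, so
$$
\mathrm D\big(P_{\rho_0}^{f,g}\,\big\|\,P_{\rho_1}^{f,g}\big)\ge\pi_n(\rho_0)\big(\sqrt n\,T-n\log2\big)-\log4.
$$
On the other hand, $d(\rho_0^k\|\rho_1^k)\le T$ for all $k\ge1$ when $0\le\rho_1<1$. As $(\rho_0,\rho_1)\to(\rho,1)$, we have $T\to\infty$ and $\pi_n(\rho_0)\to\pi_n(\rho)$, and the claim follows. $\square$

## 5. Discussion

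For mutual information, the bound (4) on the positive Fourier mass is enough, because the reference law is a product. A correlated reference law can have a mass close to zero, and (4) alone does not control the resulting singularity. Lemmas 5 and 6 supply this control by using the output law at correlations other than $0$, $\rho_1$, $\rho_0$ and $1$. Proposition 2 shows that such small masses can dominate outside the range of Theorem 1.

We have not determined the exact set of pairs $(\rho_0,\rho_1)$ for which (1) holds in every dimension. Nor do we treat the version in which $\mathbf Y$ is left uncompressed, where functions of a single level are known to be suboptimal for some parameters [2].
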